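\documentclass[preprint,11pt]{elsarticle}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\tY}{\widetilde{\mathcal{Y}}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Hom}{Hom}

\theoremstyle{definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\allowdisplaybreaks

\begin{document}
\begin{frontmatter}

\title{A Short Proof of Cofiniteness for Twisted Fusion Products}
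\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $W^1$ and $W^2$ be $C_1$-cofinite modules for a vertex operator algebra,
twisted by commuting automorphisms of finite order. Yang and Zhu proved that the
target $U$ of a surjective twisted logarithmic intertwining operator from $W^1$
and $W^2$ satisfies
$\dim U/C_1(U)\le \dim (W^1/C_1(W^1))\dim (W^2/C_1(W^2))$.
We give a short algebraic proof. Once they are rescaled by weights and reduced
modulo $C_1(U)$, the series produced by the intertwining operator form a
finite-dimensional space stable under $x\,d/dx$. The inequality follows because
every eigenvector of $x\,d/dx$ is a monomial. The proof uses no analysis, no
evaluation at a point, and neither a dual nor a grading of $U$. As applications,
we recover the construction of the fusion product and the finiteness of the
fusion rules.
\end{abstract}

\end{frontmatter}

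\tableofcontents

\section{Introduction}

The fusion product of two modules for a vertex operator algebra is specified by a
universal property for intertwining operators \cite{FHL93}. To show that it
exists, one has to control the size of every module that such an operator can
produce. Nahm \cite{N94} argued on physical grounds that the right measure of
size is the codimension of the subspace $C_1$, and that this codimension is
submultiplicative under fusion. Miyamoto \cite{M14} proved that fusion preserves
$C_1$-cofiniteness, using differential equations of the kind introduced by Huang
\cite{H05}. McRae and Sopin \cite{MS24} observed that these equations give
Nahm's inequality, and Huang \cite{H25} proved the inequality without them.

Orbifold theory raises the same question for twisted modules. Intertwining
operators among such modules go back to \cite{X95,DLM96}; see \cite{DH25,T26} for
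recent treatments. For commuting automorphisms of finite order, Yang and Zhu
\cite{YZ25} proved the twisted inequality by Miyamoto's method and deduced the
existence of the fusion product. Huang \cite{H26} then adapted the method of
\cite{H25} to the subspaces $C_n$, $n\ge2$, for commuting automorphisms of any
order. The purpose of this paper is to give a simpler proof of the theorem of
Yang and Zhu.

Here are the statements. Fix a vertex operator algebra $V$ and commuting
automorphisms $g_1,g_2$ of finite order. Put $g_3=g_1g_2$, and write $T_k$ for
the order of $g_k$. For $k=1,2$, fix a $C_1$-cofinite generalized $g_k$-twisted
$V$-module $W^k$, and put
\[
m=\dim\bigl(W^1/C_1(W^1)\bigr)\,\dim\bigl(W^2/C_1(W^2)\bigr).
\]
The main theorem is the following. It is stated in \cite{YZ25} for generalized
modules $U$.

\begin{mainthm}\label{thA}
Let $U$ be a weak $g_3$-twisted $V$-module, and let $\Y$ be a surjective twisted
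logarithmic intertwining operator of type $\binom{U}{W^1\ W^2}$. Then
\[
\dim\bigl(U/C_1(U)\bigr)\le m.
\]
\end{mainthm}

The proof considers the formal series
\[
x^{\wt w^1+\wt w^2}\,\Y(w^1,x)w^2 \pmod{C_1(U)}.
\]
The prefactor turns the Jacobi identity into linear relations with
\emph{constant} coefficients. These show that the series span a complex vector
space of dimension at most $m$. The span is stable under $x\,d/dx$, and in any
such space the coefficients span no more dimensions than the series do
(Lemma~\ref{euler}).

Let us compare this with the earlier arguments. The proofs in \cite{M14,YZ25}
bound the space of functionals $\theta$ in the restricted dual of $U$ that
annihilate $C_1(U)$. In \cite{YZ25} this requires three things: a formula for the
weights of the coefficients of $\Y$, which makes
$\langle\theta,\Y(w^1,z)w^2\rangle$ a holomorphic function; the theory of linear
differential equations; and the linear independence of the functions
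$z^\lambda(\log z)^k$. The approach of Nahm and Huang, as we understand it, fixes
one point $z$. It needs no differential equation, but it still needs the grading
and the dual of $U$, together with a proof that the values at $z$ determine
$\theta$ (compare \cite[Proposition 4.23]{HLZ3}). In our proof,
Lemma~\ref{euler} replaces all of these steps.

The step we share with the earlier proofs is the induction on weights in
Lemma~\ref{reduction}. Its idea belongs to \cite{N94,H05,M14}, and its twisted
form to \cite[Lemma 4.1]{YZ25}. Rescaling by weights is a familiar way to exhibit
a regular singular point (compare \cite{H05}), and equation \eqref{D} below is a
formal counterpart of the action of $L(0)$ in the fusion algorithm of
\cite{N94,GK96}. Our contribution is to apply the linear algebra of $x\,d/dx$
directly to the vector-valued formal series.

We also derive the other two main results of \cite{YZ25}. Consider pairs $(U,\Y)$
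as in Theorem~\ref{thA} with $U$ generalized. Identify two pairs if a module
isomorphism carries one intertwining operator to the other, and let $\F$ be a set
of representatives. Let $\Y^\diamond=(\Y)_{(U,\Y)\in\F}$ be the operator whose
coefficients in $\prod_{(U,\Y)\in\F}U$ are given componentwise, and let
$W^1\Diamond W^2$ be the span of these coefficients.

\begin{mainthm}\label{thB}
With the componentwise action of $V$, the space $W^1\Diamond W^2$ is a
$C_1$-cofinite generalized $g_3$-twisted $V$-module, and
$(W^1\Diamond W^2,\Y^\diamond)$ is the fusion product of $W^1$ and $W^2$.
\end{mainthm}

The last result is aimed at $C_2$-cofinite $V$. We state it under the hypothesis
with which it is proved in \cite{YZ25}.

\begin{mainthm}\label{thC}
Suppose that $V$ has only finitely many isomorphism classes of irreducible
grading restricted generalized $g_3$-twisted modules, and let $u_1,\dots,u_l$ be
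their lowest weights. Then $\nu(U)=\sum_{j=1}^l\dim U_{(u_j)}$ is bounded on
$\F$, and any pair at which $\nu$ is maximal is the fusion product of $W^1$ and
$W^2$.
\end{mainthm}

Section~\ref{sec2} contains the lemma on formal series, and Section~\ref{sec3}
recalls the definitions. Theorem~\ref{thA} is proved in Section~\ref{sec4}.
Section~\ref{sec5} proves Theorems~\ref{thB} and~\ref{thC} and the finiteness of
the fusion rules. No result of \cite{YZ25} is assumed.

\section{A Basic Fact from Linear Algebra}\label{sec2}

For a complex vector space $X$, let $X[\log x]\{x\}$ be the space of all formal
sums $f=\sum_{\lambda\in\C}f_\lambda x^\lambda$ with $f_\lambda\in X[\log x]$.
By the \emph{coefficients} of $f$ we mean the vectors of $X$ that multiply the
monomials $x^\lambda(\log x)^k$. Let $\partial$ be differentiation with respect
to $\log x$ on $X[\log x]$. The operator $D=x\,d/dx$ is then given by
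\[
(Df)_\lambda=(\lambda+\partial)f_\lambda .
\]

\begin{lemma}\label{euler}
Let $M\subset X[\log x]\{x\}$ be a finite-dimensional subspace with
$DM\subset M$. If the coefficients of the elements of $M$ span $X$, then
$\dim X\le\dim M$.
\end{lemma}

\begin{proof}
We use induction on $\dim M$, the case $M=0$ being clear. If $M\ne0$, choose an
eigenvector $f\in M$ of $D$, with eigenvalue $\mu$. Then
$\partial f_\lambda=(\mu-\lambda)f_\lambda$ for all $\lambda$. Since $\partial$
lowers degrees, $f=ux^\mu$ for some nonzero $u\in X$. Reduction of coefficients
modulo $\C u$ commutes with $D$ and kills $f$. The image of $M$ therefore
satisfies the hypotheses for $X/\C u$ and has smaller dimension than $M$. By
induction, $\dim(X/\C u)\le\dim M-1$.
\end{proof}

\section{Preliminaries}\label{sec3}

Vertex operator algebras $V=\bigoplus_{j\in\Z}V_{(j)}$ are as in \cite{FHL93},
with vacuum $\mathbf 1$ and conformal vector $\omega$. For twisted modules and
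intertwining operators we use the conventions of \cite{YZ25}.

\subsection{Twisted Modules}

For an automorphism $g$ of order $T$ and $0\le r<T$, let $V^{(g,r)}$ be the
eigenspace of $g$ with eigenvalue $e^{-2\pi\ii r/T}$.

\begin{definition}
A \textbf{weak $g$-twisted $V$-module} is a weak $g^{-1}$-twisted module in the
sense of \cite{DLM98}. Thus it is a vector space $W$ with operators
$Y_W(v,x)=\sum_{n\in\frac1T\Z}v_nx^{-n-1}$, linear in $v$, such that
$Y_W(\mathbf 1,x)=\mathrm{id}_W$, the twisted Jacobi identity holds, and
\[
Y_W(v,x)w\in x^{r/T}W((x))\qquad(v\in V^{(g,r)},\ w\in W).
\]
It is \textbf{generalized} if it is the direct sum of the generalized eigenspaces
$W_{(\lambda)}$ of $L(0)$, and every coset of $\frac1T\Z$ that contains a weight
of $W$ contains a least one. It is \textbf{grading restricted} if moreover every
$W_{(\lambda)}$ is finite-dimensional.
\end{definition}

We use two standard consequences of the axioms, the second for homogeneous $v$:
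\begin{equation}\label{modes}
(L(-1)v)_n=-n\,v_{n-1},\qquad
v_nW_{(\lambda)}\subset W_{(\lambda+\wt v-n-1)} .
\end{equation}
In a generalized module, the \textbf{level} of a nonzero vector of weight
$\lambda$ is $\lambda$ minus the least weight in $\lambda+\frac1T\Z$. Levels lie
in $\frac1T\N$, and a mode $v_n$ shifts levels and weights by the same amount.

\begin{definition}
For homogeneous $v\in V$, call $v_n$ a \textbf{creation mode} if
\[
\wt v\ge0,\qquad n\le-1,\qquad (\wt v,n)\ne(0,-1).
\]
For a weak module $W$, let $C_1(W)$ be the sum of the images of all creation
modes. The module is \textbf{$C_1$-cofinite} if $\dim W/C_1(W)<\infty$.
\end{definition}

The definition in \cite{YZ25} lists only the creation modes with $-2<n\le-1$. It
gives the same subspace, because $v_n=-(n+1)^{-1}(L(-1)v)_{n+1}$ for $n\le-2$.
If $W$ is generalized, then $C_1(W)$ is a graded subspace by \eqref{modes}.

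\subsection{Twisted Logarithmic Intertwining Operators and Fusion Products}

Since $g_1$ and $g_2$ commute, $V$ is the direct sum of the graded subspaces
$V^{(r_1,r_2)}=V^{(g_1,r_1)}\cap V^{(g_2,r_2)}$.

\begin{definition}
Let $U$ be a weak $g_3$-twisted $V$-module. A \textbf{twisted logarithmic
intertwining operator} of type $\binom{U}{W^1\ W^2}$ is a linear map
\[
W^1\otimes W^2\to U[\log x]\{x\},\qquad
w^1\otimes w^2\mapsto
\Y(w^1,x)w^2=\sum_{n\in\C,\,k\in\N}w^1_{n;k}w^2\,x^{-n-1}(\log x)^k,
\]
with the following properties.
\begin{enumerate}[(1)]
\item Given $w^1$, $w^2$ and $h\in\C$, we have $w^1_{h+j;k}w^2=0$ for all $k$
once $j\in\N$ is large.
\item $\Y(L(-1)w^1,x)=\frac{d}{dx}\Y(w^1,x)$.
\item For $v\in V^{(r_1,r_2)}$, $a\in-\frac{r_1}{T_1}+\Z$ and
$b\in-\frac{r_2}{T_2}+\Z$,
\begin{equation}\label{jacobi}
\begin{aligned}
\sum_{i\ge0}\binom ai(-x)^i\,v_{a+b-i}\Y(w^1,x)w^2
={}&\sum_{i\ge0}\binom bi x^{b-i}\,\Y(v_{a+i}w^1,x)w^2\\
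&+\sum_{i\ge0}\binom ai e^{\pi\ii(a-i)}x^{a-i}\,\Y(w^1,x)v_{b+i}w^2 .
\end{aligned}
\end{equation}
\end{enumerate}
The span of all the vectors $w^1_{n;k}w^2$ is denoted by $\Img\Y$, and $\Y$ is
\textbf{surjective} if $\Img\Y=U$.
\end{definition}

Property (3) is the twisted Jacobi identity, written out as the coefficient of
$x_0^{-a-1}x_1^{-b-1}$ with $x_2=x$. The sums on the right of \eqref{jacobi} are
finite. By (1), each coefficient on the left is a finite sum. From now on we say
simply ``intertwining operator''. The dimension of the space of intertwining
operators of type $\binom{U}{W^1\ W^2}$ is the \textbf{fusion rule}
$N(W^1,W^2;U)$.

\begin{definition}
A \textbf{fusion product} of $W^1$ and $W^2$ is a generalized $g_3$-twisted
module $P$, together with an intertwining operator $\Y_P$ of type
$\binom{P}{W^1\ W^2}$, such that every intertwining operator from $W^1$ and $W^2$
to a generalized $g_3$-twisted module $U$ equals $\phi\circ\Y_P$ for a unique
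homomorphism $\phi\colon P\to U$.
\end{definition}

\section{\texorpdfstring{$C_1$}{C1}-cofiniteness of the Fusion Product}\label{sec4}

Let $U$ be a weak $g_3$-twisted module and $\Y$ an intertwining operator of type
$\binom{U}{W^1\ W^2}$. Choose graded complements $E_k$ of $C_1(W^k)$ in $W^k$, so
that $\dim(E_1\otimes E_2)=m$. Define a linear map $\tY$ on $W^1\otimes W^2$ by
\[
\tY(w^1\otimes w^2)=x^{\wt w^1+\wt w^2}\,\Y(w^1,x)w^2
\]
for homogeneous $w^1$ and $w^2$. Since $L(-1)$ raises weights by one, the
$L(-1)$-derivative property becomes
\begin{equation}\label{D}
D\,\tY(w^1\otimes w^2)
=(\wt w^1+\wt w^2)\,\tY(w^1\otimes w^2)+\tY(L(-1)w^1\otimes w^2).
\end{equation}
Put $X=U/C_1(U)$, and let $\Phi\colon W^1\otimes W^2\to X[\log x]\{x\}$ be $\tY$
followed by reduction of the coefficients modulo $C_1(U)$.

\begin{lemma}\label{reduction}
We have $\Phi(W^1\otimes W^2)=\Phi(E_1\otimes E_2)$.
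\end{lemma}

\begin{proof}
Apply \eqref{jacobi} to homogeneous $v\in V^{(r_1,r_2)}$, $p\in W^1$ and
$q\in W^2$, and suppose that $v_{a+b}$ is a creation mode. Then so is every
$v_{a+b-i}$, and the left side vanishes modulo $C_1(U)$. Put
$s=\wt v+\wt p+\wt q-1$. The tensors $v_{a+i}p\otimes q$ and $p\otimes v_{b+i}q$
have total weights $s-a-i$ and $s-b-i$. Multiplication by $x^{s-a-b}$ therefore
gives
\begin{equation}\label{relation}
\sum_{i\ge0}\binom bi\Phi(v_{a+i}p\otimes q)
+\sum_{i\ge0}\binom ai e^{\pi\ii(a-i)}\,\Phi(p\otimes v_{b+i}q)=0 .
\end{equation}

We show that $\Phi(w^1\otimes w^2)\in\Phi(E_1\otimes E_2)$ for homogeneous
$w^1,w^2$, by induction on the sum of their levels. Since
$W^k=E_k\oplus C_1(W^k)$, it is enough to treat tensors of the following two
forms, with $v,p,q$ as above:
\begin{itemize}
\item $v_ap\otimes q$, where $v_a$ is a creation mode. Here we take $b=-r_2/T_2$.
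\item $p\otimes v_bq$, where $v_b$ is a creation mode. Here we take $a=-r_1/T_1$.
\end{itemize}
In both cases the given index is at most $-1$ and the chosen index lies in
$(-1,0]$. As the chosen index is at most $0$, the mode $v_{a+b}$ is a creation
mode, and \eqref{relation} holds. As the given index is smaller than the chosen
one, every other nonzero tensor in \eqref{relation} has a smaller sum of levels
than ours. Our tensor occurs with coefficient $1$ or $e^{\pi\ii a}$, so the
induction hypothesis completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thA}]
Let $M=\Phi(W^1\otimes W^2)$. By Lemma~\ref{reduction}, $\dim M\le m$. By
\eqref{D}, $DM\subset M$. Multiplying a series by a power of $x$ does not change
its set of coefficients, so the surjectivity of $\Y$ implies that the
coefficients of the elements of $M$ span $X$. Lemma~\ref{euler} gives
$\dim X\le m$.
\end{proof}

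\begin{remark}
Terminology varies. In \cite{H26}, the subspace $C_n(W)$ for $n\ge2$ is, when $g$
has finite order, the sum of the images of all $v_c$ with $c<1-n$. The condition
of \cite{YZ25} is regarded there as a $C_2$-condition. Indeed, for $v$ of
nonnegative weight, the two definitions differ only in whether the mode $v_{-1}$
is allowed.

The proof above applies unchanged to Huang's subspaces. It uses only that the
given index $c$ is at most $-1$, and that $v_{c'}U$ lies in the subspace being
factored out whenever $c'\le c$. For automorphisms of finite order and
$n_1,n_2\ge2$, it thus also proves the inequality
\[
\dim\bigl(U/C_{\min(n_1,n_2)}(U)\bigr)\le
\dim\bigl(W^1/C_{n_1}(W^1)\bigr)\dim\bigl(W^2/C_{n_2}(W^2)\bigr)
\]
of \cite{H26}, whenever both factors on the right are finite. We make no claim
about automorphisms of infinite order, or about the different twisted
$C_1$-condition for which \cite{H26} leaves the problem open.
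\end{remark}

\section{Constructions of the Fusion Product}\label{sec5}

The constructions in this section are those of Miyamoto \cite{M14} and of Yang
and Zhu \cite{YZ25}. We include proofs to show that little is needed beyond
Theorem~\ref{thA}. Note that $\F$ is a set, because the target of a surjective
intertwining operator is spanned by a family indexed by
$W^1\times W^2\times\C\times\N$.

\subsection{General Case}

Let $N$ be the operator on $W^1\otimes W^2$ that acts on tensors of total weight
$\mu$ as $L(0)\otimes1+1\otimes L(0)-\mu$. It is locally nilpotent. Write
$\tY(w)=\sum_\lambda\tY_\lambda(w)x^\lambda$ for $w\in W^1\otimes W^2$. The first
lemma is standard; compare \cite{HLZ2,YZ25}.

\begin{lemma}\label{standard}
Let $\Y$ be an intertwining operator of type $\binom{U}{W^1\ W^2}$, where $U$ is
generalized.
\begin{enumerate}[(1)]
\item $\Img\Y$ is a submodule of $U$.
\item $\tY_\lambda(w)\in U_{(\lambda)}[\log x]$.
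\item If $(L(0)-\lambda)^dU_{(\lambda)}=0$ and $N^ew=0$, then
$\partial^{d+e}\,\tY_\lambda(w)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $v\in V^{(r_1,r_2)}$. Since $g_3=g_1g_2$, every nonzero mode of $v$ on
$U$ has the form $v_{a+b}$ with $a,b$ as in \eqref{jacobi}. Taking a coefficient
of that identity gives
\[
v_{a+b}(w^1_{n;k}w^2)+\sum_{i\ge1}(-1)^i\binom ai v_{a+b-i}(w^1_{n+i;k}w^2)
\in\Img\Y .
\]
In each coset of $\Z$ we have $w^1_{n;k}w^2=0$ for large $n$. Downward induction
on $n$ shows that every mode of $v$ sends $w^1_{n;k}w^2$ into $\Img\Y$.

(2), (3) Take $v=\omega$, $a=0$ and $b=1$ in \eqref{jacobi}. Together with
\eqref{D}, this gives $L(0)\tY(w)=D\tY(w)+\tY(Nw)$, that is,
\[
(L(0)-\lambda)\,\tY_\lambda(w)=\partial\,\tY_\lambda(w)+\tY_\lambda(Nw).
\]
Applying $L(0)-\lambda$, applying $\partial$, and precomposing with $N$ are three
commuting operations. Hence
\begin{align*}
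(L(0)-\lambda)^j\,\tY_\lambda(w)
&=\sum_{i=0}^j\binom ji\partial^{j-i}\,\tY_\lambda(N^iw),\\
\partial^j\,\tY_\lambda(w)
&=\sum_{i=0}^j(-1)^i\binom ji(L(0)-\lambda)^{j-i}\,\tY_\lambda(N^iw).
\end{align*}
The first sum vanishes for large $j$, which proves (2). By (2), the second sum
vanishes for $j=d+e$, which proves (3).
\end{proof}

\begin{lemma}\label{uniform}
There are a finite set $\Lambda\subset\C$ and integers $d_\lambda\ge0$, with
$d_\lambda=0$ for $\lambda\notin\Lambda+\frac1{T_3}\N$, such that
$\dim U_{(\lambda)}\le d_\lambda$ for all $(U,\Y)\in\F$ and all $\lambda\in\C$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the set of all weights of all the quotients $U/C_1(U)$ with
$(U,\Y)\in\F$. Given finitely many pairs $(U_j,\Y_j)\in\F$, the module
$G=\Img\bigl(\bigoplus_j\Y_j\bigr)$ maps onto each $U_j$. So every weight of
every $U_j/C_1(U_j)$ is a weight of $G/C_1(G)$, and this space has dimension at
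most $m$ by Theorem~\ref{thA}. Hence $|\Lambda|\le m$.

Creation modes raise levels, so a weight space of level zero meets $C_1(U)$
trivially. The weights of $U$ therefore lie in $\Lambda+\frac1{T_3}\N$. For
$\lambda$ in this set, $C_1(U)\cap U_{(\lambda)}$ is spanned by vectors
$v_{j-1-\lambda+\mu}u$ with $v\in V_{(j)}$ and $u\in U_{(\mu)}$. Here
$0\le j\le\lambda-\mu$, and $\mu$ runs over the finitely many elements of
$\Lambda+\frac1{T_3}\N$ for which $\lambda-\mu$ is a positive multiple of
$1/T_3$. By Theorem~\ref{thA}, we may define $d_\lambda$ recursively by
\[
d_\lambda=m+\sum_\mu d_\mu\sum_{0\le j\le\lambda-\mu}\dim V_{(j)}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thB}]
The modes of $V$ act componentwise on
\[
S=\bigoplus_{\lambda\in\C}\ \prod_{(U,\Y)\in\F}U_{(\lambda)}
\ \subset\prod_{(U,\Y)\in\F}U .
\]
By Lemma~\ref{uniform}, the $\lambda$-summand is killed by
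$(L(0)-\lambda)^{d_\lambda}$, and it is zero unless
$\lambda\in\Lambda+\frac1{T_3}\N$. The vertex operators on $S$ are therefore
lower truncated. Each coefficient of the Jacobi identity, applied to a vector, is
then an identity between finite sums, and it holds in every component. Thus $S$
is a generalized $g_3$-twisted module.

Let $w^1,w^2$ be homogeneous, and choose $e$ with $N^e(w^1\otimes w^2)=0$. By
Lemma~\ref{standard}, the coefficient of $x^{-n-1}(\log x)^k$ in
$\Y^\diamond(w^1,x)w^2$ lies in the summand of $S$ with
$\lambda=\wt w^1+\wt w^2-n-1$, and it vanishes for $k\ge d_\lambda+e$. So
$\Y^\diamond$ takes values in $S[\log x]\{x\}$ and is lower truncated. The other
two axioms hold componentwise. Hence $\Y^\diamond$ is an intertwining operator.
Its image $W^1\Diamond W^2$ is a submodule by Lemma~\ref{standard}(1), and is
$C_1$-cofinite by Theorem~\ref{thA}.

Finally, let $\mathcal J$ be an intertwining operator from $W^1$ and $W^2$ to a
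generalized module. There are a pair $(U,\Y)\in\F$ and an isomorphism
$f\colon U\to\Img\mathcal J$ with $f\circ\Y=\mathcal J$. The projection of
$W^1\Diamond W^2$ to the component $(U,\Y)$, followed by $f$, carries
$\Y^\diamond$ to $\mathcal J$. It is the only such homomorphism, because
$\Y^\diamond$ is surjective.
\end{proof}

\begin{corollary}
If $W^3$ is a generalized $g_3$-twisted module that is grading restricted or has
finite length, then $N(W^1,W^2;W^3)<\infty$.
\end{corollary}

\begin{proof}
Put $P=W^1\Diamond W^2$, so that the fusion rule equals $\dim\Hom_V(P,W^3)$. By
induction on levels, a graded complement of $C_1(P)$ generates $P$. Thus $P$ has
finitely many homogeneous generators, which settles the grading restricted case.
If $W^3$ has finite length, left exactness of $\Hom_V(P,-)$ reduces us to the
case where $W^3$ is simple. Then either $\Hom_V(P,W^3)=0$, or $W^3$ is a quotient
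of $P$ and is grading restricted by Lemma~\ref{uniform}.
\end{proof}

\subsection{A Special Case}

\begin{proof}[Proof of Theorem~\ref{thC}]
Lemma~\ref{uniform} shows that $\nu$ is bounded on $\F$. Let $\nu$ be maximal at
$(U,\Y)$. The homomorphism $W^1\Diamond W^2\to U$ that carries $\Y^\diamond$ to
$\Y$ is surjective. Its kernel $K$ satisfies
$\nu(K)=\nu(W^1\Diamond W^2)-\nu(U)\le0$, so $K_{(u_j)}=0$ for all $j$. If $K$
were nonzero, a nonzero cyclic submodule of $K$ would have an irreducible
quotient. This quotient would be grading restricted, so some $u_j$ would be a
weight of it, and hence of $K$. Therefore $K=0$, and $(U,\Y)$ is isomorphic to
the fusion product.
\end{proof}

\end{document}
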